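# Exact Maximum Likelihood in Computerized Adaptive Testing with Guessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard adaptive test gives each examinee the most informative item at the current maximum likelihood estimate of ability. When a correct answer can be guessed, the likelihood may have several modes and may be largest at infinity. For this reason, the existing theory either replaces the likelihood equation by a monotone approximation or confines the ability to a known compact set. In this work, we show that neither change is needed. For a class of models that includes the three- and four-parameter logistic models, the exact, unrestricted maximum likelihood estimator is (i) strongly consistent whenever items are placed within a bounded distance of the current estimate and (ii) asymptotically normal and efficient under maximum-information selection. Consistency can fail if a local maximizer is used instead of a global one. We also prove that Segall's multidimensional procedure is consistent and asymptotically D-optimal with guessing and with no bound on abilities or difficulties.

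*MSC:* Primary 62L05; secondary 62F12, 62P15.

*Keywords:* Computerized adaptive testing, item response theory, martingale, maximum likelihood recursion, sequential design, three-parameter logistic model.

## 1. Introduction

A computerized adaptive test (CAT) uses the answers of an examinee to decide which item to present next. The answers are described by an item response model with an unknown ability $\theta$. For multiple-choice items, the usual choice is the three-parameter logistic (3PL) model, in which an answer is correct with probability
$$c+(1-c)\,G\big(a(\theta-b)\big),\qquad G(x)=e^x/(1+e^x).$$
Here $a$, $b$ and $c$ are the discrimination, difficulty and guessing parameters of the item. The procedure of Lord [9] computes the maximum likelihood estimator (MLE) of $\theta$ after each answer and then selects the item with the largest Fisher information at that value. The same recursion is used in psychophysics [10] and in sensitivity experiments [16].

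Ying and Wu [18] proved consistency and asymptotic normality of such recursions for location models of generalized linear type. Chang and Ying [3] did so for the two-parameter logistic model ($c=0$) with discriminations in a compact subset of $(0,\infty)$, and showed that such a restriction is needed. Their proof uses the monotonicity of the score function.

This monotonicity is lost when $c>0$, and the likelihood equation can then have several roots [12]. Chang and Ying therefore froze the weights in that equation, and their theorem for the 3PL model concerns the root of the resulting approximate equation. More recent results on information-based designs [4, 7, 8] maximize the likelihood over a known compact set. To our knowledge, it has remained open whether the recursion is consistent in the 3PL model when the exact MLE is used.

The difficulty is that the 3PL likelihood does not vanish as $\theta\to-\infty$. The MLE can jump to a distant point, and the design follows it. Answers to very hard items are then almost pure guesses, which a wrong ability value may fit better than the true one. A priori, such excursions could recur indefinitely.

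Our first contribution is to settle this question. We prove that the exact MLE over the extended real line is strongly consistent (Theorem 4.1). Under maximum-information selection, it is also asymptotically normal and efficient (Theorem 4.2). The results require no truncation of the estimator or of its steps, no concavity, and no monotonicity of the response curves. They also cover slipping, normal ogive and heavy-tailed curves, and polytomous items. On the other hand, consistency is lost if an arbitrary local maximizer is allowed (Proposition 3).

Our second contribution concerns a vector of abilities. We prove that the procedure of Segall [13], which combines the posterior mode with a determinant criterion, is consistent and asymptotically D-optimal in the presence of guessing (Theorem 5.1). Again, neither abilities nor difficulties are assumed to be bounded.

Several of our tools are known. Bounding Hellinger distances by means of square roots of likelihood ratios is classical [15], and it has been applied to adaptive data, for example in [1]. Counting the occasions on which an estimate can be far off is in the spirit of [11]. The local analysis through the score martingale follows [3, 14], and the determinant argument goes back to [6, 17]. The new step is the proof that an unrestricted recursion keeps its own design bounded.

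Section 2 introduces the response models. Section 3 establishes two properties of the likelihood of an adaptive test. Sections 4 and 5 treat the unidimensional and the multidimensional problem, and Section 6 concludes.

## 2. Item response models

An item has a difficulty $b\in\mathbb R$ and a shape parameter $\gamma$ in a compact metric space $\Gamma$. An examinee with scalar ability $\theta$ gives the response $y\in\{1,\dots,m\}$ with probability $p_y(\theta-b;\gamma)$. We make the following assumptions throughout.

**(A1)** Each $p_y$ is continuous on $[-\infty,\infty]\times\Gamma$ and positive on $\mathbb R\times\Gamma$. For each $\gamma$, the map $x\mapsto(p_y(x;\gamma))_{y\le m}$ is one-to-one on $[-\infty,\infty]$.

**(A2)** There are $K\ge1$ and $\kappa>0$ such that each $p_y(\cdot;\gamma)$ is $K$-Lipschitz and
$$|p_y(\pm x;\gamma)-p_y(\pm\infty;\gamma)|\le Kx^{-\kappa},\qquad x>0 .$$

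**(A3)** The first two $x$-derivatives of $p_y$ exist and are continuous on $\mathbb R\times\Gamma$. The Fisher information
$$J(x;\gamma):=\sum_y p_y'(x;\gamma)^2/p_y(x;\gamma)$$
is positive and tends to $0$ as $|x|\to\infty$, uniformly in $\gamma$.

The main example is a binary item that is answered correctly with probability
$$P(x;\gamma)=c+(u-c)\,G(ax),\tag{2.1}$$
where $\gamma=(a,c,u)$ ranges over a compact subset of $\{a>0,\ 0\le c<u\le1\}$. This is the four-parameter logistic model, and $u=1$ gives the 3PL model. Since $P\ge(u-c)G$ and $1-P\ge(u-c)(1-G)$, we have
$$J(x;\gamma)\le \frac{a^2G'(ax)^2}{G(ax)\{1-G(ax)\}},$$
and (A1)–(A3) follow. They also hold if $G$ is a normal, Gumbel or Student distribution function, and for the nominal response model [2] with distinct category slopes.

By (A3), the function $J^*(\gamma):=\max_xJ(x;\gamma)$ is continuous and positive, and the maximizing values of $x$ lie in one bounded set for all $\gamma$. We measure the separation of two response distributions by
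$$h(x,x';\gamma):=1-\sum_y\sqrt{p_y(x;\gamma)\,p_y(x';\gamma)} .$$

**Lemma 1.** *For all $\varepsilon,M>0$ there is $\delta>0$ such that, for all $\gamma$ and all $x,x'\in[-\infty,\infty]$:*

*(i) $h(x,x';\gamma)\ge\delta$ if $x\le M$, $x'\ge-M$ and $x'-x\ge\varepsilon$;*

*(ii) $h(x,x';\gamma)\ge\delta\min\{1,(x-x')^2\}$ if $|x|\le M$.*

*Proof.* The triples $(x,x',\gamma)$ in (i) form a compact set, on which $h$ is continuous and positive by (A1).

For (ii), note that $2h$ is the squared Euclidean distance between the vectors $\sqrt{p(x;\gamma)}$ and $\sqrt{p(x';\gamma)}$. On $[-M-1,M+1]\times\Gamma$, the derivative of $\sqrt p$ is uniformly continuous, and its norm $\sqrt J/2$ is bounded away from zero. This gives (ii) when $|x-x'|$ is below a fixed small number. Part (i) covers the remaining pairs. ∎

## 3. The likelihood of an adaptive test

### 3.1. Setup

In this section the ability $\theta$ belongs to $\mathbb R^d$, and item $i$ also has a loading vector $\alpha_i$ with $|\alpha_i|\le A$, where $A\ge1$ is a constant. In the unidimensional problem we take $\alpha_i=1$.

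Let $\mathcal F_n$ be the information available after $n$ responses. We assume that $(\alpha_i,b_i,\gamma_i)$ is $\mathcal F_{i-1}$-measurable. Given $\mathcal F_{i-1}$, the response $Y_i$ has probability mass function $q_i(\cdot;\theta)$, where
$$q_i(y;t):=p_y(\alpha_i^\top t-b_i;\gamma_i).$$
We write $h_i(t):=h(\alpha_i^\top\theta-b_i,\ \alpha_i^\top t-b_i;\ \gamma_i)$ and define
$$L_n(t):=\sum_{i=1}^n\log\frac{q_i(Y_i;t)}{q_i(Y_i;\theta)},\qquad H_n(t):=\sum_{i=1}^nh_i(t),$$
$$I_n(t):=\sum_{i=1}^nJ(\alpha_i^\top t-b_i;\gamma_i)\,\alpha_i\alpha_i^\top .$$
In the unidimensional problem, $L_n$ and $H_n$ are also defined at $t=\pm\infty$, where $L_n$ may equal $-\infty$.

From now on, $C$ and $\delta$ denote finite positive numbers that may change from line to line. They may depend on $\theta$ and on the sample path, but not on $n$ or $t$.

### 3.2. A global bound

The first proposition limits how well a wrong ability value can fit the data. Its second part contains no logarithmic term, which will be essential.

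**Proposition 1.** *For any item selection strategy, the following hold almost surely.*

*(i) For all $n\ge2$ and $t\in\mathbb R^d$,*
$$\tfrac12L_n(t)+H_n(t)\le C\log(n+|t|).$$

*(ii) In the unidimensional problem, let $r_n:=(Kn^4)^{1/\kappa}$. For all $n$,*
$$\tfrac12L_n(t)+H_n(+\infty)\le C\quad\text{if } \max_{i\le n}b_i+r_n\le t\le\infty,$$
$$\tfrac12L_n(t)+H_n(-\infty)\le C\quad\text{if } -\infty\le t\le\min_{i\le n}b_i-r_n.$$

*Proof.* For a nonrandom $s$, which may be $\pm\infty$ in the unidimensional problem, set
$$\Lambda_n(s):=\frac12\sum_{i=1}^n\log\frac{q_i(Y_i;s)+i^{-4}}{q_i(Y_i;\theta)}+H_n(s).$$
Since the square root is subadditive,
$$\mathsf E_\theta\left[\sqrt{\frac{q_i(Y_i;s)+i^{-4}}{q_i(Y_i;\theta)}}\ \Big|\ \mathcal F_{i-1}\right]\le1-h_i(s)+\frac{\sqrt m}{i^{2}}\le\exp\Big(-h_i(s)+\frac{\sqrt m}{i^{2}}\Big).$$
Hence $Z_n(s):=\exp\{\Lambda_n(s)-\sqrt m\sum_{i\le n}i^{-2}\}$ is a nonnegative supermartingale with $Z_0(s)=1$. The mixture
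$$\sum_{j\ge1}\sum_{k\in\mathbb Z^d}(j+|k|)^{-d-2}\,Z_n(k/j)$$
is a nonnegative supermartingale with a finite initial value. Nonnegative supermartingales with finite initial values are almost surely bounded. Therefore, for all $n,j,k$,
$$\Lambda_n(k/j)\le C+(d+2)\log(j+|k|),\qquad\Lambda_n(\pm\infty)\le C.\tag{3.1}$$

Suppose now that
$$|q_i(y;t)-q_i(y;s)|\le n^{-4}\quad\text{for all } i\le n \text{ and all } y.\tag{3.2}$$
Then $q_i(Y_i;t)\le q_i(Y_i;s)+i^{-4}$ and $|h_i(t)-h_i(s)|\le\sqrt m\,n^{-2}$ for $i\le n$. Consequently,
$$\tfrac12L_n(t)+H_n(s)\le\Lambda_n(s),\qquad|H_n(t)-H_n(s)|\le\sqrt m.\tag{3.3}$$

For (i), take $j=\lceil KA\sqrt d\,\rceil n^4$ and let $k$ be an integer vector nearest to $jt$. By the Lipschitz condition, (3.2) holds with $s=k/j$. For (ii), the tail condition in (A2) gives (3.2) with $s=+\infty$ or $s=-\infty$. In both cases the claim follows from (3.1) and (3.3). ∎

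### 3.3. A local expansion

**Proposition 2.** *Suppose that, almost surely, $\hat\theta_n\to\theta$, $\sup_n|b_n|<\infty$ and $\nabla L_n(\hat\theta_n)=O(1)$. Then $I_n(\hat\theta_n)-I_n(\theta)=o(n)$ almost surely.*

*Suppose also that $I_n(\theta)/w_n\to M$ in probability, where $M$ is a nonrandom positive definite matrix and the $w_n$ are constants with $\liminf w_n/n>0$. Then*
$$\sqrt{w_n}\,(\hat\theta_n-\theta)\Rightarrow\mathcal N(0,M^{-1})\qquad\text{and}\qquad2L_n(\hat\theta_n)\Rightarrow\chi^2_d .$$

*Proof.* On almost every path, the numbers $\alpha_i^\top\theta-b_i$ stay in a compact set. The first claim thus follows from the uniform continuity of $J$ on compact sets.

The score $\nabla L_n(\theta)$ is a square-integrable martingale with predictable variation $I_n(\theta)$. On almost every path, $\max_y|\nabla\log q_i(y;\theta)|$ is bounded in $i$, so the conditional Lindeberg sums vanish for large $n$. By the martingale central limit theorem [5, Corollary 3.1], convergence in probability of the normalized predictable variation and the conditional Lindeberg condition imply
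$$w_n^{-1/2}\,\nabla L_n(\theta)\Rightarrow\mathcal N(0,M).\tag{3.4}$$

The increments of $\nabla^2L_n(\theta)+I_n(\theta)$ have conditional mean zero. For each integer $R$, they become bounded martingale differences after multiplication by the predictable indicator of $\{|b_i|\le R\}$. The strong law for such differences, applied for every $R$, gives $\nabla^2L_n(\theta)+I_n(\theta)=o(n)$ almost surely. By uniform continuity, $\nabla^2L_n(t)=-I_n(\theta)+o(n)$ uniformly on the segment from $\theta$ to $\hat\theta_n$. Taylor's formula at $\hat\theta_n$, together with $L_n(\theta)=0$, now yields
$$\nabla L_n(\theta)=\{I_n(\theta)+o(n)\}(\hat\theta_n-\theta)+O(1),$$
$$2L_n(\hat\theta_n)=(\hat\theta_n-\theta)^\top\{I_n(\theta)+o(n)\}(\hat\theta_n-\theta)+o(1).$$
The conclusion follows from (3.4) and Slutsky's theorem. ∎

## 4. Unidimensional CAT with the exact MLE

### 4.1. Problem formulation

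The likelihood is continuous on the compact set $[-\infty,\infty]$, so it has a global maximizer there. We call any $\mathcal F_n$-measurable choice of such a maximizer the MLE.

Let $\hat\theta_n$ be the estimate that drives the test. We assume that there is a constant $D$ such that, after an arbitrary but almost surely finite initial phase,
$$\begin{cases}|b_{n+1}-\hat\theta_n|\le D,&\text{if }\hat\theta_n\text{ is finite},\\ b_{n+1}\ge-D,&\text{if }\hat\theta_n=+\infty,\\ b_{n+1}\le D,&\text{if }\hat\theta_n=-\infty.\end{cases}\tag{4.1}$$
Thus, an estimate of $+\infty$ may be followed by an arbitrarily hard item, and an estimate of $-\infty$ by an arbitrarily easy one. The shapes $\gamma_n$ may depend on the past in any way.

We speak of *maximum-information selection* when, in addition,
$$J(\hat\theta_n-b_{n+1};\gamma_{n+1})=J^*(\gamma_{n+1})\tag{4.2}$$
whenever $\hat\theta_n$ is finite. By (A3), this implies the first line of (4.1) for a suitable $D$. In the 3PL model, (4.2) is the rule [9]
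$$b_{n+1}=\hat\theta_n-\frac1{a_{n+1}}\log\frac{1+\sqrt{1+8c_{n+1}}}2 .\tag{4.3}$$

For consistency, the only property of the estimates that we need is
$$\inf_nL_n(\hat\theta_n)>-\infty\quad\text{almost surely}.\tag{4.4}$$
The MLE satisfies (4.4) because $L_n(\theta)=0$. So does the posterior mode under any bounded prior density that is positive at $\theta$.

### 4.2. Asymptotic analysis

**Theorem 4.1.** *Suppose that (4.1) and (4.4) hold. Then, almost surely, the difficulties $b_n$ are bounded and*
$$L_n(t)\le C\log n-\delta n\min\{1,(t-\theta)^2\}\qquad\text{for all } n\ge2,\ t\in[-\infty,\infty].\tag{4.5}$$
*In particular, $\hat\theta_n$ is finite for all large $n$, and $\hat\theta_n-\theta=O\big(\sqrt{\log n/n}\big)$ almost surely.*

*Proof.* Shifting the ability scale and enlarging $D$, we may assume that $\theta=0$. We fix a path on which the initial phase ends and on which (4.4) and Proposition 1 hold.

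*Step 1: the design grows at most polynomially.* Suppose that
$$\hat\theta_n\ge\max_{i\le n}b_i+r_n\tag{4.6}$$
for infinitely many $n$. By Proposition 1(ii) and (4.4), $H_n(+\infty)$ is bounded along these $n$. As it is nondecreasing in $n$, we get $\sum_ih_i(+\infty)<\infty$.

However, (4.6) implies $\hat\theta_n\ge b_1+r_n\ge0$ for large $n$. Then $b_{n+1}\ge-D$ by (4.1), whether $\hat\theta_n$ is finite or not. Lemma 1(i) gives $h_{n+1}(+\infty)\ge\delta$ for all these $n$, a contradiction.

The same argument applies on the left. Hence, for all large $n$,
$$\min_{i\le n}b_i-r_n<\hat\theta_n<\max_{i\le n}b_i+r_n .$$
With $B_n:=\max_{i\le n}|b_i|$, it follows that $B_{n+1}\le B_n+r_n+D$ for large $n$. Therefore, with $\rho:=1+4/\kappa$,
$$B_n\le Cn^\rho\quad\text{for all } n,\tag{4.7}$$
and $|\hat\theta_n|\le Cn^\rho$ for large $n$. Proposition 1(i) and (4.4) now give an integer $N\ge2$, beyond the initial phase, such that $\hat\theta_n$ is finite and
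$$H_n(\hat\theta_n)\le C\log n\qquad\text{for all } n\ge N.\tag{4.8}$$

*Step 2: a counting bound.* Call item $i$ *hard* if $b_i>D+1$ and *easy* if $b_i<-D-1$. Suppose that $n\ge N$ and that item $n+1$ is hard. Then $\hat\theta_n\ge b_{n+1}-D>1$.

Consider any $i\le n$ with $-D-1\le b_i\le b_{n+1}+1$. The numbers $x=-b_i$ and $x'=\hat\theta_n-b_i$ satisfy
$$x\le D+1,\qquad x'\ge-D-1,\qquad x'-x>1.$$
Thus $h_i(\hat\theta_n)\ge\delta$ by Lemma 1(i). Together with (4.8), this shows that
$$\#\{i\le n:\ -D-1\le b_i\le b_{n+1}+1\}\le C\log n\quad\text{if item } n+1\text{ is hard}.\tag{4.9}$$
By symmetry, for $n\ge N$,
$$\#\{i\le n:\ b_{n+1}-1\le b_i\le D+1\}\le C\log n\quad\text{if item } n+1\text{ is easy}.\tag{4.10}$$

It follows that an interval of length one contains the difficulties of at most $C\log n$ easy items among the first $n$, with $C$ independent of the interval. Indeed, let $k+1$ be the index of the last such item. If $k<N$, there are at most $N$ of them. Otherwise, (4.10) at time $k$ counts all the earlier ones.

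*Step 3: the design is bounded.* Suppose that $\sup_nb_n=\infty$. Then there are arbitrarily large $n$ for which item $n+1$ is hard and $b_{n+1}\ge\max_{i\le n}b_i$. Fix such an $n$. By (4.9),
$$\text{at most } C\log n \text{ of the first } n \text{ items are not easy}.\tag{4.11}$$

Let $k+1\le n$ be an index at which $\min_{i\le n}b_i$ is attained. This item is easy if $n$ is large. If $k\ge N$, then (4.10) shows that at most $C\log k$ of the first $k$ items are not hard. By (4.11), at most $C\log n$ of them are hard. So $k\le C\log n$, and this also holds trivially if $k<N$.

From (4.7) we now obtain
$$\min_{i\le n}b_i=b_{k+1}\ge-C(\log n)^\rho .$$
The difficulties of the easy items are therefore covered by $C(\log n)^\rho$ unit intervals. By Step 2, there are at most $C(\log n)^{\rho+1}$ easy items among the first $n$. Together with (4.11), this gives $n\le C(\log n)^{\rho+1}$, which fails for large $n$.

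Hence $\sup_nb_n<\infty$, and by symmetry $B:=\sup_n|b_n|<\infty$.

*Step 4: conclusion.* By Lemma 1(ii), $H_n(t)\ge\delta n\min\{1,t^2\}$ for all $t\in[-\infty,\infty]$. Inequality (4.5) follows from Proposition 1(i) when $|t|\le B+r_n$, and from Proposition 1(ii) otherwise. Evaluating (4.5) at $\hat\theta_n$ and using (4.4) completes the proof. ∎

We now turn to the limiting distribution. Let
$$V_n:=\sum_{i=1}^nJ^*(\gamma_i).$$
This is the largest information that items with shapes $\gamma_1,\dots,\gamma_n$ can provide, even if their difficulties are chosen with knowledge of $\theta$.

**Theorem 4.2.** *Let $\hat\theta_n$ be the MLE and suppose that (4.1) holds.*

*(i) If $I_n(\theta)/w_n\to1$ in probability for some constants $w_n$, then*
$$\sqrt{I_n(\hat\theta_n)}\,(\hat\theta_n-\theta)\Rightarrow\mathcal N(0,1)\qquad\text{and}\qquad2L_n(\hat\theta_n)\Rightarrow\chi^2_1 .$$

*(ii) Under maximum-information selection, $I_n(\theta)/V_n\to1$ almost surely. If also $V_n/w_n\to1$ in probability for some constants $w_n$, then $\hat\theta_n$ is asymptotically efficient, in the sense that*
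$$\sqrt{V_n}\,(\hat\theta_n-\theta)\Rightarrow\mathcal N(0,1).$$

*Proof.* By Theorem 4.1, $\hat\theta_n$ is eventually finite, so $L_n'(\hat\theta_n)=0$ for large $n$. Also, $|b_n-\theta|\le D+1$ for large $n$. Hence $\liminf I_n(\theta)/n$ is bounded below by a positive constant, and so is $\liminf w_n/n$. Part (i) now follows from Proposition 2.

Under (4.2), consistency and the uniform continuity of $J$ on compact sets give
$$J(\theta-b_{n+1};\gamma_{n+1})-J^*(\gamma_{n+1})\to0 .$$
Thus $I_n(\theta)-V_n=o(n)$. Since $V_n\ge n\min_\gamma J^*(\gamma)$, the first claim in (ii) follows. The second follows from Proposition 2. ∎

The condition on $V_n$ holds whenever the shapes are nonrandom. It also holds when the information is maximized over both $b$ and $\gamma$, in which case the limiting variance of $\sqrt n(\hat\theta_n-\theta)$ is $1/\max_\gamma J^*(\gamma)$.

In the 3PL model, (4.3) gives
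$$V_n=\sum_{i=1}^n\frac{a_i^2}{8(1-c_i)^2}\Big\{1-20c_i-8c_i^2+(1+8c_i)^{3/2}\Big\}.$$
This is the normalization in [3, Theorem 3]. Therefore, under the same restrictions on $a_i$ and $c_i$, the conclusion obtained there for the approximate equation holds for the exact MLE.

### 4.3. Local maximizers

Theorem 4.1 compares values of the likelihood and does not use the likelihood equation. The next result shows that this equation alone cannot give consistency, even if the second-order condition is added.

**Proposition 3.** *Consider the 3PL model with a fixed $c\in(0,1)$. Let $\tilde\theta_n$ be the smallest finite local maximizer of $L_n$, or the MLE if there is none. Select the difficulties by (4.1) and (4.3), with $\tilde\theta_n$ in place of $\hat\theta_n$. There is a predictable choice of discriminations $a_n\in(1,2]$ for which $\mathsf P_\theta(\tilde\theta_n\to\theta)=0$.*

*Proof.* The function $L_n$ is not constant. After clearing denominators, its derivative is a finite sum of exponentials, so it has finitely many real zeros. Thus $\tilde\theta_n$ is well defined.

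Let $\beta:=(1-c)/c$. As $t\to-\infty$, a wrong answer to an item $(a,b)$ contributes $-(1+o(1))\,ae^{a(t-b)}$ to the score. A correct answer contributes $(1+o(1))\,\beta ae^{a(t-b)}$, and this contribution never exceeds $\beta ae^{a(t-b)}$.

Fix an integer $r>2\beta$ and divide the test into blocks of $r+1$ items. In block $j$, give the first $r$ items a common discrimination $a\in(1,2]$ that is smaller than all earlier ones. Suppose that these $r$ answers are wrong, and let $S$ be the score function at that stage. The $r$ new terms dominate $S$ near $-\infty$. So we can choose an integer $T\le-j$ with
$$S(T)\le-\frac a2\sum_{i}e^{a(T-b_i)},$$
where the sum runs over these $r$ items. Give the last item of the block a discrimination $a'\in(1,a)$ with $(a-a')|T|\le1/j$. If the $r$ answers are not all wrong, choose any $a'\in(1,a)$.

Consider a path on which $\tilde\theta_n\to\theta$. The discriminations converge, so the difficulties converge to some finite $b_\infty$. Generate the responses from independent uniform variables, an answer being correct when its variable is below the success probability. Almost surely, for every rational $\eta>0$, there are infinitely many blocks whose first $r$ variables exceed $1-\eta$ and whose last is below $c$. On our path the success probabilities stay away from $1$. Hence infinitely many blocks consist of $r$ wrong answers followed by a correct one.

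At the end of such a block, the score at $T$ is at most
$$\{\beta-r/2+o(1)\}\,ae^{a(T-b_\infty)},$$
which is negative for large $j$. The score is positive near $-\infty$, because the last item has the smallest discrimination and was answered correctly. So there is a local maximizer below $T\le-j$, which contradicts $\tilde\theta_n\to\theta$. ∎

## 5. Multidimensional CAT

### 5.1. Problem formulation

Now let $\theta\in\mathbb R^d$. We use the logistic model (2.1) with $a=1$, since the discrimination is absorbed in the loading vector. The pair $(\alpha,\gamma)$ ranges over a compact set $\mathcal A$ whose loading vectors span $\mathbb R^d$, and every difficulty $b\in\mathbb R$ is available.

Following Segall [13], fix a normal prior $\mathcal N(\mu,\Sigma)$ with $\Sigma$ positive definite. Let $\hat\theta_n$ be a global maximizer of
$$L_n(t)-\tfrac12(t-\mu)^\top\Sigma^{-1}(t-\mu),\qquad t\in\mathbb R^d,$$
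and set $\hat M_n:=\Sigma^{-1}+I_n(\hat\theta_n)$. The next item maximizes
$$\det\big(\hat M_n+J(\alpha^\top\hat\theta_n-b;\gamma)\,\alpha\alpha^\top\big).\tag{5.1}$$
Equivalently, $(\alpha_{n+1},\gamma_{n+1})$ maximizes $J^*(\gamma)\,\alpha^\top\hat M_n^{-1}\alpha$, and $b_{n+1}$ is chosen so that $J^*(\gamma_{n+1})$ is attained at $\hat\theta_n$.

Let $\mathcal M$ be the convex hull of the matrices $J^*(\gamma)\alpha\alpha^\top$ with $(\alpha,\gamma)\in\mathcal A$. It is compact and contains a positive definite matrix. Since $\log\det$ is strictly concave, it has a unique maximizer $M^*$ in $\mathcal M$. For every design, $I_n(\theta)/n$ is bounded above in the Loewner order by an element of $\mathcal M$. Thus $M^*$ is the information matrix of the locally D-optimal design.

### 5.2. Asymptotic analysis

**Lemma 2.** *In this model there is a numerical constant $\delta_0>0$ such that, for all real $x,x'$,*
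$$|\partial_x\log J(x;\gamma)|\le3,\qquad h(x,x';\gamma)\ge\delta_0\,J(x;\gamma)\min\{1,(x-x')^2\}.$$

*Proof.* We have
$$\partial_x\log J=\frac{2P''}{P'}-\frac{P'}P+\frac{P'}{1-P}.$$
Here $|P''/P'|\le1$, and both $P'/P$ and $P'/(1-P)$ lie in $[0,1]$. This gives the first bound.

Let $\varphi:=\arcsin\sqrt P$. Then $\varphi'=\sqrt J/2$ and
$$h=1-\cos\{\varphi(x)-\varphi(x')\}\ge2\{\varphi(x)-\varphi(x')\}^2/\pi^2.$$
By the first bound, $|\varphi(x)-\varphi(x')|\ge\frac12e^{-3/2}\sqrt{J(x;\gamma)}\,\min\{1,|x-x'|\}$. ∎

**Theorem 5.1.** *Under the selection rule (5.1), $\hat\theta_n\to\theta$ and $I_n(\theta)/n\to M^*$ almost surely, and*
$$\sqrt n\,(\hat\theta_n-\theta)\Rightarrow\mathcal N\big(0,(M^*)^{-1}\big).$$

*Proof.* Comparing the posterior density at $\hat\theta_n$ and at $\theta$, and using Proposition 1(i), we obtain
$$\tfrac12(\hat\theta_n-\mu)^\top\Sigma^{-1}(\hat\theta_n-\mu)+2H_n(\hat\theta_n)\le C\log(n+|\hat\theta_n|).$$
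Therefore, almost surely,
$$|\hat\theta_n|=O(\sqrt{\log n}),\qquad H_n(\hat\theta_n)=O(\log n).\tag{5.2}$$

Let $M_n:=\Sigma^{-1}+I_n(\theta)$ and $\varepsilon_n:=3A|\hat\theta_n-\theta|$. By Lemma 2, the values of $J$ for any item at $\hat\theta_n$ and at $\theta$ differ by a factor of at most $e^{\varepsilon_n}$. In particular,
$$e^{-\varepsilon_n}M_n\preceq\hat M_n\preceq e^{\varepsilon_n}M_n .$$
We have $\det M_{n+1}=(1+g_n)\det M_n$, where
$$g_n:=J(\alpha_{n+1}^\top\theta-b_{n+1};\gamma_{n+1})\ \alpha_{n+1}^\top M_n^{-1}\alpha_{n+1}.$$
The selection rule and the fact that $M^*\in\mathcal M$ give
$$g_n\ge e^{-2\varepsilon_n}\max_{\mathcal A}J^*(\gamma)\,\alpha^\top\hat M_n^{-1}\alpha\ge e^{-2\varepsilon_n}\operatorname{tr}(\hat M_n^{-1}M^*)\ge e^{-3\varepsilon_n}\operatorname{tr}(M_n^{-1}M^*).\tag{5.3}$$

We first prove consistency. The $g_n$ are bounded because $M_n\succeq\Sigma^{-1}$, and $\det M_N=O(N^d)$. Hence $\sum_{n<N}g_n=O(\log N)$. On the other hand, (5.2) and (5.3) give
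$$g_n\ge\delta\,e^{-C\sqrt{\log N}}/\lambda_{\min}(M_N)\qquad\text{for all } n<N .$$
It follows that $\lambda_{\min}(M_N)\ge N^{1-o(1)}$, and so $\lambda_{\min}(I_N(\theta))\ge N^{1-o(1)}$.

For any vector $v$,
$$\min\{1,(\alpha_i^\top v)^2\}\ge\frac{(\alpha_i^\top v)^2}{A^2\max\{1,|v|^2\}}.$$
Taking $v=t-\theta$ in Lemma 2 and summing over the items, we get
$$H_n(t)\ge\delta_0A^{-2}\,\lambda_{\min}(I_n(\theta))\min\{1,|t-\theta|^2\}.$$
Together with (5.2), this proves that $\hat\theta_n\to\theta$. In particular, $\varepsilon_n\to0$.

Next, let $y_n:=(\det M_n/\det M^*)^{1/d}$, which tends to infinity. The arithmetic–geometric mean inequality gives $\operatorname{tr}(M_n^{-1}M^*)\ge d/y_n$. So, by (5.3),
$$y_{n+1}\ge y_n\big(1+e^{-3\varepsilon_n}d/y_n\big)^{1/d}=y_n+1-o(1).$$
Thus every limit point of the bounded sequence $I_n(\theta)/n$ has determinant at least $\det M^*$. Such a limit point is also bounded above by an element of $\mathcal M$, so it equals $M^*$.

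Finally, $\alpha_{n+1}^\top\hat\theta_n-b_{n+1}$ is bounded by (A3), so the difficulties are bounded. Moreover, $\nabla L_n(\hat\theta_n)=\Sigma^{-1}(\hat\theta_n-\mu)=O(1)$. Proposition 2 with $w_n=n$ completes the proof. ∎

## 6. Conclusions

In the first part of this work, we showed that the maximum likelihood recursion is consistent and efficient in the 3PL model with the exact likelihood and no bound on the ability. The approximation introduced in [3] is therefore not needed for these properties. The same holds for every model that satisfies (A1)–(A3). It matters, however, which mode is used: Proposition 3 shows that a local maximizer need not be consistent.

In the second part, we established consistency and asymptotic D-optimality of Segall's procedure with guessing and slipping. The normal prior is used there to obtain (5.2), and we have not proved the corresponding result for the unrestricted MLE when $d\ge2$.

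As in [3], we assumed that the model is correct and that items of every difficulty remain available throughout the test. It is open whether the 3PL recursion converges when the true response curve is monotone but lies outside the model.
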